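# Bernstein–von Mises theorems for X-ray transforms with conjugate points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian recovery of a function from its geodesic X-ray transform $I_af$ in Gaussian white noise, on a non-trapping manifold with strictly convex boundary. For manifolds without conjugate points, Monard, Nickl and Paternain proved a Bernstein–von Mises theorem for smooth linear functionals. In every dimension $d\ge3$ we extend this theorem to an open and dense set of metrics, and to all radial metrics satisfying the Herglotz condition. The main step is to invert the information operator $I_a^*I_a$ on smooth functions, up to the boundary, when it is no longer pseudo-differential. We also show that the theorem does not extend to all metrics. There is a conformally Euclidean ball on which the transform is injective and stable, and every smooth functional can be estimated at the parametric rate, but on which the theorem fails for an open and dense set of smooth functionals. Our inversion result assumes that the attenuation vanishes to infinite order at the boundary. We show that this assumption cannot simply be omitted, even on the Euclidean disk.

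## 1. Introduction

Many imaging methods measure integrals of an unknown function along the rays of a medium. If the medium is a compact Riemannian manifold $(M,g)$ with boundary and $a$ is an attenuation, the measurement is
$$I_af(x,v)=\int_0^{\tau(x,v)}f(\gamma_{x,v}(t))\,e^{\int_0^ta(\gamma_{x,v}(s))ds}\,dt ,$$
where the geodesic $\gamma_{x,v}$ enters $M$ at $x$ and leaves at time $\tau(x,v)$. We consider the observation model
$$Y=I_af+\varepsilon\mathbb W,\qquad \varepsilon\to0, \tag{1.1}$$
with Gaussian white noise $\mathbb W$. The question is whether a Gaussian prior, chosen without spectral information about $I_a$, gives efficient estimators and valid credible intervals for functionals $\langle f,\psi\rangle$.

Monard, Nickl and Paternain [MNP19] gave a positive answer for smooth $\psi$ on *simple* manifolds, which are non-trapping, have strictly convex boundary and have no conjugate points. They solve the equation $I_a^*I_au=\psi$ with $u$ in the reproducing kernel Hilbert space (RKHS) of the prior. Giordano and Kekkonen [GK] showed that this solvability suffices in general linear inverse problems. Non-linear versions appear in [MNP21], and priors diagonal in the singular basis were treated earlier in [KVZ].

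The exclusion of conjugate points is restrictive, since seismic and acoustic rays commonly form caustics. On surfaces, conjugate points destroy the stability of $I_0$ [MSU]. For $d\ge3$, stable inversion is often still possible [SU08, UV, PSUZ, Va], but these works invert *modified* normal operators, built from selected geodesics. In (1.1) the likelihood dictates the operator $I_a^*I_a$, to which every geodesic contributes. Its interior microlocal structure has been described under restrictions on the type of the conjugate points [SU12, HU, Ch]. We know of no earlier result that inverts it on $C^\infty(M)$ in the presence of conjugate points.

We prove the following for $d\ge3$.

* The inversion theorem and the Bernstein–von Mises theorem hold for an open and dense set of non-trapping metrics with strictly convex boundary, and for all radial Herglotz metrics.
* Both theorems fail for some metrics that admit a strictly convex function, although $I_0$ is then injective and satisfies the sharp stability estimate.

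The second failure differs from the one found by Nickl and Paternain [NP] in an elliptic problem, where the information bound is infinite. Here it is finite. The cause is that repeated focusing transfers energy to ever higher frequencies, so that $(I_0^*I_0)^{-1}\psi$ is not regular enough. We do not obtain a geometric description of all exceptional metrics.

Section 2 states the results. Section 3 contains the statistical proofs and Section 4 the analytic ones.

## 2. Main results

### 2.1. Conjugate covectors and inversion of the information operator

Throughout, $(M,g)$ is compact, connected and non-trapping, of dimension $d\ge2$, with strictly convex boundary, and $a\in C^\infty(M)$ is real. We embed $M$ in a closed manifold $S$ and identify vectors with covectors. The noise in (1.1) is indexed by $L^2_\mu=L^2(\partial_+SM,\mu)$, where $\mu$ is the Santaló measure on inward unit vectors.

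Let $H^s(M)$ be the space of restrictions of elements of $H^s(S)$, and let $H^s_M$ be the space of elements of $H^s(S)$ supported in $M$. Then $H^s_M=(H^{-s}(M))^*$, and $C_c^\infty(M^{\rm int})$ is dense in $H^s_M$. Fix a smooth boundary defining function $d_M$ and put
$$\mathcal E=d_M^{-1/2}C^\infty(M),\qquad N_a=I_a^*I_a .$$
Since $d_M^{-1/2}\in L^p$ for $p<2$, extension by zero embeds $d_M^{-1/2}C(M)$ in $H_M^{-1/2}$.

**Definition 2.1.** Let $0\ne\xi\in T_xM$, and let $v$ belong to the unit sphere $S\xi^\perp$ of $\xi^\perp$. Let $J$ be the Jacobi field along $\gamma_{x,v}$ with $J(0)=0$ and $J'(0)=\xi$. If $J(t)=0$ for some $t\neq0$, then $(\gamma_{x,v}(t),J'(t))$ is *conjugate to $(x,\xi)$ along $v$*.

**Condition 2.2.** We use three geometric hypotheses.

* **(N)** For every $(x,\xi)$, the directions along which $(x,\xi)$ has a conjugate covector over $M$ form a null set in $S\xi^\perp$.
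* **(C)** $d\ge3$, and $M$ admits a smooth strictly convex function.
* **(R)** $d\ge3$, $M$ is the unit ball, $g=c^{-2}dx^2$, the functions $c$ and $a$ are radial, and $\partial_r(r/c)>0$.

Simple manifolds satisfy (N). Condition (R) implies (C), with the function $e^{\lambda|x|^2}$ for large $\lambda$. Under (C), $I_a$ is injective on $C^\infty(M)$ [UV, PSUZ].

We first record which functionals have a finite information bound. Closely related stability estimates appear in [SU08, UV, Va], and we include a short proof of the form we need.

**Proposition 2.3.** *Assume (N) or (C). Then $I_a:H_M^{-1/2}\to L^2_\mu$ is bounded and has closed range. Its kernel is finite-dimensional and consists of smooth functions on $S$ supported in $M$. Consequently*
$$I_a^*(L^2_\mu)=N_a(H_M^{-1/2})=H^{1/2}(M)\cap(\ker I_a)^\perp. \tag{2.1}$$

For $\psi$ in this space, let $w_\psi$ be the solution of $I_a^*w=\psi$ of least norm. The Cramér–Rao bound $\sup_f\langle f,\psi\rangle^2/\|I_af\|^2$ equals $\|w_\psi\|^2$, and it is infinite for all other $\psi$; see [vdV].

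**Theorem 2.4.** *Let $a$ vanish to infinite order at $\partial M$, and assume (N) or (R). Then*
$$N_a(\mathcal E)=C^\infty(M)\cap(\ker I_a)^\perp .$$
*In particular, if $I_a$ is injective on $C^\infty(M)$, then $N_a:\mathcal E\to C^\infty(M)$ is a bijection.*

**Theorem 2.5.** *Let $d\ge3$. Among the non-trapping metrics on $M$ with strictly convex boundary, (N) holds on a set that is open and dense in the $C^\infty$ topology.*

It is natural to expect that injectivity and stability would suffice for Theorem 2.4. They do not.

**Theorem 2.6.**

*a) For every $d\ge3$ there is a smooth conformally Euclidean metric on the unit ball, arbitrarily $C^1$-close to the Euclidean metric and satisfying (C), for which $N_0(\mathcal E)$ lies in a closed hyperplane of $C^\infty(M)$.*

*b) On the Euclidean unit disk with $a\equiv-1$, the constant function $1$ does not belong to $N_a(\mathcal E)$.*

### 2.2. Asymptotic normality of the posterior distribution

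We use the priors of [MNP19]. A prior $\Pi$ is *admissible* if it is the law of $d_M^{-1/2}h$, where $h$ is a centred Gaussian element of $C(M)$ whose RKHS contains $C^\infty(M)$. Its own RKHS $V_\Pi$ then contains $\mathcal E$. We say that $\Pi$ has *order* $s>d/2$ if $V_\Pi=d_M^{-1/2}H^s(M)$, as happens when $h$ is a Matérn process.

Let $P_{f_0}$ be the law of (1.1) for $f=f_0\in H_M^{-1/2}$, let $\bar f$ be the posterior mean, and put
$$\hat\Psi=\langle Y,w_\psi\rangle=\langle f_0,\psi\rangle+\varepsilon\mathbb W(w_\psi).$$
We say that the *Bernstein–von Mises property* holds if, in $P_{f_0}$-probability,
$$\mathcal L\big(\varepsilon^{-1}(\langle f,\psi\rangle-\hat\Psi)\,\big|\,Y\big)\to\mathcal N(0,\|w_\psi\|^2)\ \text{ weakly},\qquad \langle\bar f,\psi\rangle-\hat\Psi=o(\varepsilon).$$
For $\psi\neq0$, the estimator $\langle\bar f,\psi\rangle$ is then efficient, and central credible intervals have asymptotically exact coverage.

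**Theorem 2.7.** *Assume (N) or (C), and let $\psi$ belong to the space (2.1).*

*a) For every admissible prior, the Bernstein–von Mises property holds if $\psi\in N_a(\mathcal E)$ or if $f_0\in V_\Pi$.*

*b) Suppose that $I_a$ is injective and $\psi\notin N_a(\mathcal E)$. Then for every prior of sufficiently high order there is $f_0\in d_M^{-1/2}C(M)$ for which the property fails. Moreover, the central credible intervals $C_\varepsilon$ of any fixed level satisfy*
$$\liminf_{\varepsilon\to0}P_{f_0}(\langle f_0,\psi\rangle\in C_\varepsilon)=0 .$$

Combining this with Section 2.1 gives our main statistical result.

**Theorem 2.8.** *Let $d\ge3$.*

*a) Let $a$ vanish to infinite order at $\partial M$. Suppose that $g$ belongs to the open dense set of Theorem 2.5, or that (R) holds. Then the Bernstein–von Mises property holds for every admissible prior, every $f_0\in H_M^{-1/2}$ and every $\psi\in C^\infty(M)$ orthogonal to $\ker I_a$.*

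*b) For the metric of Theorem 2.6a and $a=0$, every $\psi\in C^\infty(M)$ has a finite information bound, but the conclusion of Theorem 2.7b holds for an open and dense set of $\psi\in C^\infty(M)$.*

Orthogonality to $\ker I_a$ is necessary for $\langle f,\psi\rangle$ to be identifiable. It is vacuous under the injectivity hypothesis of [MNP19].

**Remark 2.9 (Surfaces).** The restriction $d\ge3$ is needed. If every smooth $\psi$ has a finite information bound, uniform boundedness gives $\|f\|_{H^{-m}}\le C\|I_0f\|$ for some $m$ and all $f\in C_c^\infty(M^{\rm int})$. By [MSU], no such estimate holds on a surface with a pair of interior conjugate points.

**Remark 2.10 (Attenuation at the boundary).** Theorems 2.2a and 2.5 of [MNP19] are stated for all smooth $a$ with $I_a$ injective. Injectivity holds on the disk [SaU], so Theorems 2.6b and 2.7b show that both statements need a condition on $a$ at $\partial M$. The reason is that enlarging $M$ multiplies $I_af$ by a factor that in general is not smooth at the geodesics tangent to $\partial M$. This does not occur when $a$ extends smoothly by zero, and in particular when $a=0$. Proposition 2.3 and Theorem 2.7 hold for every smooth $a$.

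## 3. Proofs for Section 2.2

Only Theorem 2.7 needs proof. Part a) is a conjugacy calculation of the kind used in [KVZ].

### 3.1. Proof of Theorem 2.7a

Write $w=w_\psi$, and let $T:V_\Pi\to L^2_\mu$ be the restriction of $I_a$. Under the prior, $I_af$ is Gaussian with trace class covariance $B=TT^*$. Put $B_\varepsilon=B(B+\varepsilon^2)^{-1}$. Since $\langle f,\psi\rangle=\langle I_af,w\rangle$, diagonalising $B$ gives
$$\mathcal L(\langle f,\psi\rangle\mid Y)=\mathcal N\big(\langle Y,B_\varepsilon w\rangle,\ \varepsilon^2\langle B_\varepsilon w,w\rangle\big).$$
The space $V_\Pi$ is dense in $H_M^{-1/2}$, so $w\perp\ker B$ and $B_\varepsilon w\to w$. Moreover,
$$\varepsilon^{-1}\langle\bar f-f_0,\psi\rangle=\mathbb W(B_\varepsilon w)-\beta_\varepsilon(f_0),\qquad \beta_\varepsilon(f_0)=\varepsilon\langle I_af_0,(B+\varepsilon^2)^{-1}w\rangle. \tag{3.1}$$
Thus the Bernstein–von Mises property is equivalent to $\beta_\varepsilon(f_0)\to0$.

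Under either hypothesis, one of $w$ and $I_af_0$ belongs to $\operatorname{Ran}T=\operatorname{Ran}B^{1/2}$. The operators $\varepsilon B^{1/2}(B+\varepsilon^2)^{-1}$ have norm at most $1/2$ and tend strongly to zero. Hence $\beta_\varepsilon(f_0)\to0$. ∎

### 3.2. Proof of Theorem 2.7b

Choose $m>d/2+1$ with $N_a^{-1}\psi\notin d_M^{-1/2}H^m(M)$. Let the prior have order $s>5m$, and put $\varepsilon_j=2^{-j}$. By (3.1), it suffices to find $f_0\in d_M^{-1/2}C(M)$ for which $\beta_{\varepsilon_j}(f_0)$ is unbounded.

Suppose there is none. Put $u_j=T^*(B+\varepsilon_j^2)^{-1}w$. Then $I_au_j=B_{\varepsilon_j}w$ and $\|u_j\|_{V_\Pi}\le C/\varepsilon_j$. The uniform boundedness principle gives
$$|\langle I_a(d_M^{-1/2}h),w-I_au_j\rangle|\le C\varepsilon_j\|h\|_\infty,\qquad h\in C(M).$$
Write $u_{j+1}-u_j=d_M^{-1/2}h_j$. Using this inequality for $j$ and $j+1$, with $h=h_j$, we obtain
$$\|I_a(d_M^{-1/2}h_j)\|^2\le C\varepsilon_j\|h_j\|_{H^m}.$$
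Now $d_M^{1/2}\in H^{1/2}(M)$, and $C^1$ functions are multipliers of this space. Therefore Proposition 2.3 and injectivity give
$$\|h_j\|_{L^2}^2\le\|d_M^{-1/2}h_j\|_{H_M^{-1/2}}\|d_M^{1/2}h_j\|_{H^{1/2}(M)}\le C\varepsilon_j^{1/2}\|h_j\|_{H^m}^{3/2}.$$
Interpolating with $\|h_j\|_{H^s}\le C/\varepsilon_j$, and writing $\theta=m/s<1/5$, we find
$$\|h_j\|_{H^m}^{1+3\theta}\le C\varepsilon_j^{1-5\theta}.$$
So $u_j$ converges in $d_M^{-1/2}H^m(M)$ to some $u$ with $I_au=w$. Then $N_au=\psi$, contrary to the choice of $m$. ∎

## 4. Proofs for Section 2.1

### 4.1. The setting and the main ideas

We split $N_a$ into a short-range part $P$ and a long-range part $F$. As in [MNP19], Grubb's theory [Gr] applies to $P$. We control $F$ by a microlocal Schur test, which needs no classification of conjugate points. Under (N) the test shows that $F$ is compact. In the counterexample, it is precise enough to prove an estimate just below the Sobolev order at which an obstruction appears.

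Add to $M$ a thin collar foliated by strictly convex hypersurfaces. The resulting manifold $M_1\subset S$ is non-trapping with strictly convex boundary, and its geodesics do not return to $M$ after leaving it. Extend $a$ smoothly, by zero if it vanishes to infinite order at $\partial M$.

Let $G$ be the interior of $\partial_+SM_1$. We write points $(x,v)$ of $SM_1^{\rm int}$ also as $(\gamma,t)$, where $\gamma\in G$ and $t$ is the time since entry. For real $m\in C_c^\infty(SM_1^{\rm int})$ put
$$R_mf(\gamma)=\int m(\gamma,t)f(\gamma(t))\,dt .$$

For $\xi\perp v$, let $\Phi(x,v,\xi)\in T^*_\gamma G$ be the pull-back of $\xi$ by $\gamma\mapsto\gamma(t)$. Its value on a Jacobi field $Y$ is the Wronskian $\langle J',Y\rangle-\langle J,Y'\rangle$, with $J$ as in Definition 2.1. Hence two distinct triples have the same image exactly when their covectors are conjugate along a common $\gamma$.

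Call $m$ *short* if its support in $t$ lies in an interval shorter than the injectivity radius of $S$. We use the following standard facts.

**Lemma 4.1.** *If $m$ is short, then $R_m$ is a Fourier integral operator with canonical relation $\{(\Phi(x,v,\xi);x,\xi)\}$, it satisfies the Bolker condition, and it maps $H^s$ to $H^{s+1/2}$ for all $s$. If $B$ is a classical pseudo-differential operator (ΨDO) of order $r$ on $G$ with principal symbol $b$, then $R_m^*BR_m$ is a classical ΨDO of order $r-1$ with principal symbol*
$$\frac{2\pi}{|\xi|}\int_{S\xi^\perp}m(x,v)^2\,b(\Phi(x,v,\xi))\,dv. \tag{4.1}$$

For the first assertion see [GS] and [MSU, Section 3]. For the second, the clean composition theorem [Ho, Theorem 25.2.3] expresses the symbol as the integral of $m^2\,b\circ\Phi$ over $S\xi^\perp$, against a density independent of $m$ and $b$. The case $B=1$, computed in [FSU], identifies this density.

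From now on let $m=\chi(x)\exp\int_0^ta(\gamma(s))ds$, where $0\le\chi\in C_c^\infty(M_1^{\rm int})$ equals $1$ near $M$, and write $R=R_m$. For $f$ supported in $M$, the functions $Rf$ and $I_af$ differ by a factor that is bounded above and away from zero. The factor is $1$ if $a$ was extended by zero.

### 4.2. Proof of Proposition 2.3

Boundedness follows from Lemma 4.1 and a partition of unity. We claim that for distributions $f$ supported in $M$,
$$Rf\in H^{s+1/2}\quad\Longrightarrow\quad f\in H^s. \tag{4.2}$$

Let $\Gamma$ be the $H^s$ wave front set of $f$, and suppose that it is non-empty. There are $(x,\xi)\in\Gamma$ and $v\in S\xi^\perp$ such that no element of $\Gamma$ is conjugate to $(x,\xi)$ along $v$. Under (N) this is immediate. Under (C) we use the layer stripping idea of [UV]: let $x$ maximise the convex function $\rho$ over the base points of $\Gamma$, and take $v$ orthogonal to both $\xi$ and $\nabla\rho(x)$. Then $\rho(\gamma_{x,v}(t))>\rho(x)$ for $t\ne0$.

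Write $m=\sum_i m^{(i)}$ with short weights, where $m^{(i)}$ vanishes near $(x,v)$ for $i\ne0$. Let $B$ have order $s+1/2$, be elliptic at $\Phi(x,v,\xi)$ and have small microsupport. The distribution $f$ is the sum of an element of $H^s$ and a distribution whose wave front set is arbitrarily close to $\Gamma$. Hence $BR_{m^{(i)}}f\in L^2$ for $i\ne0$.

Since $BRf\in L^2$, the same holds for $i=0$. Therefore $R_{m^{(0)}}^*B^*BR_{m^{(0)}}f\in H^{-s}$. By (4.1) this operator is elliptic of order $2s$ at $(x,\xi)$, which contradicts $(x,\xi)\in\Gamma$. This proves (4.2).

It follows that $\ker I_a$ consists of smooth functions. It also follows that the Banach space $\{f\in H_M^{-1}:Rf\in L^2\}$ equals $H_M^{-1/2}$. The open mapping theorem gives
$$\|f\|_{H^{-1/2}}\le C(\|I_af\|+\|f\|_{H^{-1}}).$$
So the kernel is finite-dimensional and the range is closed. The closed range theorem gives (2.1). ∎

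### 4.3. Hörmander spaces and a Schur test

In Sections 4.3–4.6, $a$ vanishes to infinite order at $\partial M$. Let $r_M$ denote restriction to $M$ and $e_M$ extension by zero.

Choose $0\le\chi_0\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and choose $\delta>0$ with $5\delta$ less than the injectivity radius. Put $m_i=\chi_0(t/\delta-i)m$ and $R_i=R_{m_i}$. Then
$$N_a=r_M(P+F),\qquad P=\sum_{|i-j|\le2}R_j^*R_i,\qquad F=\sum_{|i-j|>2}R_j^*R_i .$$
The operator $F$ maps $H^s$ to $H^{s+1}$, and its wave front relation consists of conjugate pairs in $M_1$.

The operator $P$ integrates over short geodesic segments. By [DPSU, Lemma B.1], as used in [MNP19, Section 4.3], it is a classical ΨDO of order $-1$ whose symbol satisfies $p_j(x,-\xi)=(-1)^jp_j(x,\xi)$. Its principal symbol is (4.1) with $b=1$, which is positive near $M$. Thus $P$ has transmission type and factorisation index $-1/2$. Adding an operator supported away from $M$ makes it elliptic on $S$ without changing $r_MP$.

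Let $\Lambda=\Lambda_+^{(1/2)}$ be the classical order reducing operator of [Gr, Theorem 1.3], which has order $1/2$ and preserves support in $M$. For integers $k\ge0$ consider the Hörmander spaces
$$\mathcal X^k=H^{-1/2(k-1/2)}(M)=\Lambda e_MH^k(M).$$
By [Gr, Proposition 4.1 and Theorem 4.4]:

* $\mathcal X^0=H_M^{-1/2}$ and $\bigcap_k\mathcal X^k=\mathcal E$;
* $r_MP:\mathcal X^k\to H^{k+1/2}(M)$ is Fredholm;
* if $u\in\mathcal X^0$ and $r_MPu\in H^{k+1/2}(M)$, then $u\in\mathcal X^k$.

The last property and the density of $H^{k+1/2}(M)$ in $H^{1/2}(M)$ show that the index does not depend on $k$.

A geodesic tangent to $\partial M$ meets $M$ in one point only. By compactness, $N^*\partial M$ has a conic neighbourhood none of whose elements is related by $F$ to a covector over $M$. Fix a ΨDO $Q$ of order $0$ that vanishes microlocally near $N^*\partial M$, with $1-Q$ microsupported in such a neighbourhood. Then
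$$r_MF(1-Q)\ \text{ has a smooth kernel}. \tag{4.3}$$

**Lemma 4.2.** *If the vector field $V$ is tangent to $\partial M$, then $V^j:\mathcal X^k\to H_M^{-1/2}$ is bounded for $j\le k$ and compact for $j<k$. Also $Q:\mathcal X^k\to H^{k-1/2}(S)$ is bounded.*

*Proof.* Since $V$ commutes with $e_M$, we have $V^j\Lambda e_Mh=\sum_{i\le j}A_ie_MV^ih$, with $A_i$ of order $1/2$. This and Rellich's theorem give the first assertion.

For a suitable finite family of tangent fields, $\sum_l(V_l^k)^*V_l^k$ is elliptic outside $N^*\partial M$. A microlocal parametrix gives $Q=\sum_lQ_lV_l^k$ modulo a smoothing operator, with $Q_l$ of order $-k$. ∎

In particular $N_a:\mathcal X^k\to H^{k+1/2}(M)$ is bounded, and $N_a(\mathcal E)\subset C^\infty(M)$.

We use defect measures [Ge]. A weakly null sequence $u_n$ in $H^s(S)$ has a subsequence, and a finite positive measure $\nu$ on the unit cosphere bundle, such that $\langle Au_n,u_n\rangle\to\int\sigma(A)\,d\nu$ for all classical $A$ of order $2s$. Here $\sigma(A)$ is the principal symbol.

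Put $c_d=2\pi|S^{d-2}|$. For a positive function $p$ of non-zero covectors define
$$\mathcal Kp(x,\xi)=\frac1{|S^{d-2}|}\int_{S\xi^\perp}\sum p(y,\eta)\,dv ,$$
where the sum is over the covectors over $M$ that are conjugate to $(x,\xi)$ along $v$, one for each zero of $J$. The number of terms is uniformly bounded.

**Lemma 4.3.** *Let $u_n\rightharpoonup0$ in $H^{k-1/2}(S)$ and $u_n'\rightharpoonup0$ in $H^{-k-1/2}(S)$, with defect measures $\nu,\nu'$ supported over $M$. Let $p,p'$ be positive, continuous, and homogeneous of degrees $k-1$ and $-k-1$. Then*
$$\limsup_n|\langle Fu_n,u_n'\rangle|\le\frac{c_d}2\Big(\sup_{SM}m^2\Big)\Big(\int\frac{\mathcal Kp}{p'}\,d\nu+\int\frac{\mathcal Kp'}{p}\,d\nu'\Big).$$

*Proof.* Consider the closed conic sets
$$\Sigma_i=\{\Phi(x,v,\xi):(x,v)\in SM\cap\operatorname{supp}m_i\}.$$
Since $m_i$ is short, a point of $\Sigma_i$ determines its triple $(x_i,v_i,\xi_i)$ continuously.

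Fix $i,j$ with $|i-j|>2$. Let $e_0$ be a symbol of degree $0$, with values in $[0,1]$, equal to $1$ near $\Sigma_i\cap\Sigma_j$. Write $1=e_0^2+e_1+e_2$, where $e_1$ vanishes on $\Sigma_i$ and $e_2$ vanishes on $\Sigma_j$. Insert the corresponding operators in $\langle R_iu_n,R_ju_n'\rangle$. By (4.1), the terms with $e_1$ and $e_2$ tend to zero, as do all terms of lower order.

Let $\beta>0$ be a symbol of degree $2k$, and factor $e_0^2=(e_0\beta^{1/2})(e_0\beta^{-1/2})$. Apply the Cauchy–Schwarz inequality and (4.1), and then let $e_0$ decrease to the indicator of $\Sigma_i\cap\Sigma_j$. We obtain
$$\limsup_n|\langle R_iu_n,R_ju_n'\rangle|\le\pi\iint m_i^2\,(1_{\Sigma_j}\beta)\circ\Phi\,dv\,d\nu+\pi\iint m_j^2\,(1_{\Sigma_i}\beta^{-1})\circ\Phi\,dv\,d\nu' .$$
By uniform approximation, $\beta$ may be any positive continuous function of degree $2k$ on $\Sigma_i\cap\Sigma_j$. For $\epsilon>0$ take
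$$\beta=\frac{m_j(x_j,v_j)+\epsilon}{m_i(x_i,v_i)+\epsilon}\cdot\frac{p(x_j,\xi_j)}{p'(x_i,\xi_i)} .$$
Let $\epsilon\to0$, sum over $i$ and $j$, and use $\sum_im_i=m$. ∎

To show that $r_MFu_n\to0$ in $H^{k+1/2}(M)$ for a weakly null sequence $u_n$ in $\mathcal X^k$, it suffices by (4.3) and duality to show that $\langle FQu_n,u_n'\rangle\to0$ for every bounded sequence $u_n'$ in $H_M^{-k-1/2}$. After passing to a subsequence and subtracting its weak limit, we may assume $u_n'\rightharpoonup0$. Lemma 4.3 then applies to $Qu_n$ and $u_n'$, by Lemma 4.2 and the pseudo-locality of $Q$.

### 4.4. Proof of Theorem 2.4

*Assume (N).* Then $\mathcal K=0$, so $r_MF:\mathcal X^k\to H^{k+1/2}(M)$ is compact for every $k$. Thus $N_a$ is Fredholm between these spaces, with index independent of $k$. By Proposition 2.3, the index is zero and the kernel is $\ker I_a\subset\mathcal E$.

The range is contained in $H^{k+1/2}(M)\cap(\ker I_a)^\perp$ and has the same codimension, so the two spaces coincide. For smooth $\psi\perp\ker I_a$, the equation $N_au=\psi$ therefore has a solution in every $\mathcal X^k$. Any two solutions differ by an element of $\mathcal E$, so all solutions lie in $\mathcal E$.

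*Assume (R).* Choose $M_1$, its metric and $\chi$ to be radial. Let $\psi$ be smooth and $u=N_a^{-1}\psi\in H_M^{-1/2}$. Both $N_a^{-1}$ and $F$ commute with rotations. Hence $u$ and $Fu$ remain in $H^{-1/2}$ after any number of rotation fields are applied. Their wave front sets therefore lie in $\Gamma=\{(x,\xi):x\wedge\xi=0\}$.

If $(x,\xi)\in\Gamma$ and $v\perp\xi$, then $|\gamma_{x,v}(t)|^2$ has a critical point at $t=0$. By the Herglotz condition all its critical points are strict minima, so there is only one. Thus no two elements of $\Gamma$ are conjugate, and $Fu$ is smooth. It follows that $r_MPu=\psi-r_MFu$ is smooth, whence $u\in\mathcal E$. ∎

### 4.5. Proof of Theorem 2.5

We perturb the jets of the metric along a geodesic, in the spirit of [KT].

A *configuration* $(x,v,\xi,e,T)$ consists of orthonormal vectors $v,\xi,e\in T_xM$ and a time $T>0$ with $\gamma_{x,v}([0,T])\subset M$. We say that it *starts at* $(x,v)$. Let $J_\theta$ be the Jacobi field with initial data $(0,\xi)$ along the geodesic with initial velocity $v_\theta=v\cos\theta+e\sin\theta$. The configuration is *degenerate* if
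$$J_\theta(T(\theta))=O(\theta^{4d+1})$$
for some smooth function $T(\theta)$ with $T(0)=T$. When the metric varies, we regard directions as rays in $TM$.

**Lemma 4.4.** *Let $d\ge3$.*

*a) Fix $(x,\xi)$. For almost every $v\in S\xi^\perp$ along which $(x,\xi)$ has a conjugate covector over $M$, a degenerate configuration starts at $(x,v)$ or at $(x,-v)$.*

*b) Let $H\subset M$ be empty or a closed subset which is a totally geodesic hypersurface with $\partial H\subset\partial M$. Let $\mathcal C$ be a compact set of directions not tangent to $H$. The absence of degenerate configurations starting in $\mathcal C$ is an open condition on $g$. It holds for $e^{2\phi}g$ with suitable, arbitrarily $C^\infty$-small $\phi$ vanishing near $H$.*

*Proof.* Suppose that $J=J_0$ vanishes at $T$, and write $\gamma=\gamma_{x,v}$. In a chart at $\gamma(T)$, let $l_1$ be the constant linear form $\langle\cdot,J'(T)\rangle$. For nearby initial data and metrics, the equation $l_1(J(t))=0$ determines a time near $T$ smoothly. Degeneracy means that $J_\theta$, evaluated at this time, has vanishing $4d$-jet at $\theta=0$.

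Locally, the directions in a) therefore lie in the zero set of a smooth vector-valued function of $v$. Such a function vanishes to infinite order at each density point of its zero set. This proves a).

Degeneracy is also a closed condition, jointly in the configuration and the metric. The times $T$ are bounded above and away from zero, locally uniformly in $g$. This proves the openness in b).

For density, fix a degenerate configuration starting in $\mathcal C$. Let $J_1$ be the Jacobi field along $\gamma$ with initial data $(0,e)$. Let $J_2\neq0$ be a Jacobi field with $J_2(T)=0$ and with $J_2'(T)$ orthogonal to $\dot\gamma(T)$ and $J'(T)$. In the chart put $l_2=\langle\cdot,J_2'(T)\rangle$ and
$$h(\theta)=l_2(J_\theta(T(\theta))),$$
where $T(\theta)$ is determined by $l_1$. (Below, $J_1$ and $J_2$ always denote these two fields.)

Choose $t_0\in(0,T)$ such that $\gamma(t_0)\notin H$, the segment visits $\gamma(t_0)$ only once, and $J,J_1,J_2$ are non-zero at $t_0$. This excludes finitely many times. In Fermi coordinates $(t,y)$ at this point, choose a linear form $l$ in $y$ that is non-zero on all three vectors. With a bump function $\chi_1\ge0$ of small support, set
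$$\phi_j=\chi_1\,l(y)^{j+2},\qquad 1\le j\le4d .$$

Consider the metrics $e^{2\lambda\phi_j}g$ and their geodesics with initial velocity $v_\theta+s\xi$. The derivative $Y$ of such a geodesic at $\lambda=0$ has zero initial data. It solves the Jacobi equation with right-hand side
$$|\dot\gamma|^2\nabla\phi_j-2d\phi_j(\dot\gamma)\dot\gamma=(j+2)\chi_1\,l(\theta J_1+sJ)^{j+1}\,l^\sharp+O\big((|\theta|+|s|)^{j+2}\big).$$
Differentiating at $s=0$ gives $\partial_\lambda J_\theta=\theta^jY_j+O(\theta^{j+1})$. Here $Y_j$ has zero initial data and solves the Jacobi equation along $\gamma$ with right-hand side $(j+2)(j+1)\chi_1l(J_1)^jl(J)l^\sharp$.

In particular $\partial_\lambda T(\theta)=O(\theta^j)$. Since $l_2(J'(T))=0$, we get $\partial_\lambda h=\theta^jl_2(Y_j(T))+O(\theta^{j+1})$. Integration by parts against $J_2$ gives
$$l_2(Y_j(T))=-(j+2)(j+1)\int\chi_1\,l(J_1)^j\,l(J)\,l(J_2)\,dt\ne0 .$$
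For $\phi=\sum_j\lambda_j\phi_j$, the matrix $(\partial h^{(i)}(0)/\partial\lambda_j)_{1\le i,j\le4d}$ is thus triangular and invertible. It remains invertible for nearby configurations and metrics.

Cover the compact set of degenerate configurations starting in $\mathcal C$ by finitely many such neighbourhoods. Use all their perturbations together, with parameter $\lambda\in\mathbb R^L$. For small $\lambda$, every degenerate configuration starting in $\mathcal C$ lies in one of these neighbourhoods.

The frames $(x,v,\xi,e)$ form a manifold of dimension $4d-6$. In each neighbourhood, the $4d$ equations $h^{(i)}(0)=0$ define a submanifold of dimension $L-6$ in the space of frames and parameters. Its projection to $\mathbb R^L$ is a null set. So almost every small $\lambda$ has the required property. ∎

Theorem 2.5 follows by taking $H=\emptyset$ and letting $\mathcal C$ be the set of all directions. ∎

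### 4.6. Proof of Theorem 2.6a

The equatorial disk of our ball will be flat and totally geodesic, with a prescribed curvature $\kappa$ in the normal direction. Covectors normal to the disk are then conjugate to one another, and a closed chain of conjugate points can increase their length.

**Step 1: choice of the curvature.** Let $n=d-1$, let $H$ be the closed unit ball of $\mathbb R^n$, and put $\ell=3/2$. Let $\kappa$ be a small smooth perturbation of the constant $\pi^2/\ell^2$ on $\mathbb R^n$, the perturbation being supported in $H$. For $|v|=1$, solve
$$\mathsf s''+\kappa(x+tv)\,\mathsf s=0,\qquad \mathsf s(0)=0,\quad \mathsf s'(0)=1. \tag{4.4}$$
Let $T(x,v)$ be the first positive zero, and put $D(x,v)=-\mathsf s'(T)$. These functions are smooth and $C^\infty$-close to $\ell$ and $1$. Define
$$K_\alpha b(x)=\frac2{|S^{n-1}|}\int_{S^{n-1}}D(x,v)^\alpha\,(1_Hb)(x+T(x,v)v)\,dv,\qquad x\in H .$$

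**Lemma 4.5.** *There are such a $\kappa$ and an integer $k\ge1$ for which the following hold, with $\sigma=k+1/20$.*

*i) There are $r<1$ and positive $p_\pm\in C^\infty(H)$ with $K_{-1\pm k}\,p_\pm\le rp_\pm$.*

*ii) There is a non-zero $b\ge0$ in $H^{1/4}(\mathbb R^n)\cap L^\infty$, supported in $H$, with $K_{\sigma-1}b=b$ on $H$.*

*Proof.* Without the cut-off $1_H$, the operator $K_\alpha$ averages over hypersurfaces close to spheres of radius $\ell$. This family has non-vanishing rotational curvature, so the averaging operator locally gains $(n-1)/2\ge1/2$ Sobolev derivatives ([St, Chapter XI], [Ho, Section 25.3]).

Hence $K_\alpha$ is compact on $L^2(H)$. By positivity, a power of it maps $L^2$ to $L^\infty$. Its spectral radius is therefore
$$\mathfrak r(\alpha)=\lim_j\|K_\alpha^j1\|_\infty^{1/j}.$$
We need four properties of $\mathfrak r$.

1. It is log-convex, by Hölder's inequality.
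2. It is continuous along smooth families of $\kappa$. Indeed the gain of derivatives is locally uniform, and on bounded frequencies the operators vary continuously in norm. So $K_\alpha$ is a norm-continuous family of compact operators.
3. $\mathfrak r(\alpha)=\mathfrak r(-2-\alpha)$. By the Wronskian identity, consecutive zeros $t_1<t_2$ on a line satisfy $dt_2/dt_1=D^{-2}$. So the involution $(x,v)\mapsto(x+Tv,-v)$ has Jacobian $D^{-2}$. It replaces $D$ by $1/D$, and hence $K_\alpha^*=K_{-2-\alpha}$.
4. $\mathfrak r(0)<1$. If $1.4\le T\le1.6$ and $|x+Tv|\le1$, then $x\ne0$ and $x\cdot v\le-|x|/2$. Thus $\sup K_01<1$.

Take an equilateral triangle $x_1x_2x_3$ of side $\ell$ in the interior of $H$, which is possible since $\ell<\sqrt3$. Let $\vartheta$ be smooth, equal to $0$ for $t\le\ell/3$ and to $1$ for $t\ge2\ell/3$. On the side $x_1x_2$ put
$$\kappa_\epsilon=-\mathsf s''/\mathsf s,\qquad \mathsf s(t)=(\ell/\pi)\sin(\pi t/\ell)\,e^{\epsilon\vartheta(t)}.$$
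Extend this to a smooth family on $\mathbb R^n$, with $\kappa_0=\pi^2/\ell^2$ and with $\kappa_\epsilon=\kappa_0$ near the other sides and outside $H$. On each side $T=\ell$, and the product of the three factors $D$ is $e^\epsilon$.

Fix a small $\epsilon_1>0$. The end point of three steps $x\mapsto x+Tv$ is a submersion in the three directions near the triangle, because this is so for $\epsilon=0$. Hence there is a small ball $U$ about $x_1$ with the following property. From every $x\in\overline U$, a non-empty open set of three-step chains stays in the interior of $H$, ends in $U$, and has $\prod D>e^{\epsilon_1/2}$.

By lower semicontinuity, the measure of this set is bounded below on $\overline U$. So $K_\alpha^31_U\ge ce^{\alpha\epsilon_1/2}1_U$ for $\alpha\ge0$, and $\mathfrak r(\alpha)\to\infty$ as $\alpha\to\infty$.

Choose $k$ so that $\mathfrak r(\sigma-1)>1$ for $\kappa_{\epsilon_1}$. For $\kappa_0$ we have $\mathfrak r(\sigma-1)=\mathfrak r(0)<1$. By property 2, some $\kappa=\kappa_\epsilon$ has $\mathfrak r(\sigma-1)=1$. Properties 1, 3 and 4 then give $\mathfrak r(-1\pm k)<1$.

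The operators $K_\alpha$ preserve $C(H)$. Indeed each hypersurface of integration meets $\partial H$ in a null set, since their principal curvatures differ. For $\mathfrak r(-1\pm k)<r_0<1$, the functions $\sum_{j\ge0}r_0^{-j}K_{-1\pm k}^j1$ are thus continuous and positive, and satisfy the inequality in i) with $r_0$. Smooth approximation gives i) with some $r\in(r_0,1)$.

Finally, the Krein–Rutman theorem gives a non-zero $b\ge0$ in $L^2(H)$ with $K_{\sigma-1}b=b$. It is bounded, and it is the restriction of an $H^{1/2}$ function. Its extension by zero lies in $H^{1/4}$. ∎

**Step 2: the metric.** Let $M=\{(x,z):|x|^2+z^2\le1\}$, identify $H$ with $M\cap\{z=0\}$, and put
$$g=e^{2\phi}(dx^2+dz^2),\qquad \phi=-\frac{\kappa(x)z^2}{2(1+z^2/\eta^2)}+\phi_1 .$$
Here $\eta>0$ is small, and $\phi_1$ is $C^\infty$-small and vanishes to infinite order on $H$.

The function $\phi$ is $C^1$-small, so $|x|^2+z^2$ is strictly convex for $g$. Thus $M$ is non-trapping, has strictly convex boundary and satisfies (C). The disk $H$ is flat and totally geodesic. Linearising the geodesic equation in $z$ gives the equation in (4.4).

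By Lemma 4.4b and Baire's theorem, we can choose $\phi_1$ so that degenerate configurations start only at directions tangent to $H$. If $(x,\xi)\notin N^*H$, these directions form a null set in $S\xi^\perp$. By Lemma 4.4a, $\mathcal Kp$ therefore vanishes outside $N^*H$.

Since $2T>2$, a normal Jacobi field has at most two zeros in $H$. So on unit covectors in $N^*H$,
$$\mathcal K(p_0(x)|\xi|^\alpha)=K_\alpha p_0. \tag{4.5}$$
We take $a=0$ and write $N=N_0$. Then $m=1$ over $M$.

From now on, for $|z|<1/2$ we replace the coordinate $x$ by $x/\sqrt{1-z^2}$, so that $M=\{|x|\le1\}$ there. Let $V$ be a vector field tangent to $\partial M$ and equal to $\partial_z$ near $M\cap\{|z|\le1/4\}$. We may assume that $Q=1$ microlocally near $N^*H$.

**Step 3: an estimate at order $k$.** We claim that
$$\|u\|_{\mathcal X^k}\le C\|Nu\|_{H^{k+1/2}(M)},\qquad u\in\mathcal X^k. \tag{4.6}$$

Otherwise there are unit vectors $u_n$ with $Nu_n\to0$. By injectivity, $u_n\rightharpoonup0$. Extend $p_\pm$ to positive smooth functions on $S$, and put
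$$q=p_+/p_-,\qquad u_n'=(V^*)^k(qV^ku_n).$$
By Lemma 4.2, $u_n'\rightharpoonup0$ in $H_M^{-k-1/2}$.

Along a subsequence, let $\nu_0,\nu,\nu'$ be the defect measures of $V^ku_n$, $Qu_n$ and $u_n'$ in $H^{-1/2}$, $H^{k-1/2}$ and $H^{-k-1/2}$. The symbol of $V$ has modulus one on unit covectors in $N^*H$. Hence $\nu=\nu_0$ and $\nu'=q^2\nu_0$ on $N^*H$.

Apply Lemma 4.3 with $p=p_+|\xi|^{k-1}$ and $p'=p_-|\xi|^{-k-1}$. By (4.3), (4.5) and Lemma 4.5i,
$$\limsup_n|\langle r_MFu_n,u_n'\rangle|\le r\,c_d\int q\,d\nu_0 .$$
On the other hand, $[V^k,P]=\sum_{j<k}P_jV^j$ with $P_j$ of order $-1$. By the compactness in Lemma 4.2,
$$\langle r_MPu_n,u_n'\rangle=\langle PV^ku_n,qV^ku_n\rangle+o(1)\to c_d\int q\,d\nu_0 .$$
The sum of the two pairings tends to zero and $r<1$, so $\nu_0=0$. In particular $\nu$ vanishes on $N^*H$.

Now apply Lemma 4.3 to an arbitrary weakly null sequence $u_n'$ in $H_M^{-k-1/2}$, with $p$ replaced by $\lambda p$. The first integral is zero, and the second tends to zero as $\lambda\to\infty$. Thus $r_MFu_n\to0$, and so $r_MPu_n\to0$. Since $r_MP$ is Fredholm and $u_n\rightharpoonup0$, this forces $u_n\to0$ in $\mathcal X^k$. This contradiction proves (4.6).

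**Step 4: a singular approximate solution.** We construct a distribution $\omega$ supported in $M$ such that
$$\omega\notin H^{-k-1/2},\qquad |\langle\omega,Nu\rangle|\le C\|u\|_{\mathcal X^k}\quad\text{for }u\in\mathcal E. \tag{4.7}$$
Pairings in this step are bilinear.

Let $\varsigma$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\lambda\ge1$ put $h=\lambda^{-1/4}$ and
$$b_\lambda(x)=\varsigma\big((1-|x|^2)/h\big)\,(\varphi_h*b)(x),$$
where $\varphi_h$ is a standard mollifier. Then $b_\lambda$ is compactly supported in the interior of $H$. Since $b\in H^{1/4}\cap L^\infty$,
$$|(\lambda\partial_\lambda)^j\partial_x^\alpha b_\lambda|\le C_{j\alpha}\lambda^{|\alpha|/4},\qquad \|b_\lambda-b\|_2+\|\lambda\partial_\lambda b_\lambda\|_2\le C\lambda^{-1/16}.$$
Integrating in $\lambda$ gives, for $\lambda\ge2$,
$$\Big\|\sup_{\lambda/2\le\lambda'\le2\lambda}|b_{\lambda'}-b|\Big\|_2\le C\lambda^{-1/16}. \tag{4.8}$$

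Let $\chi_2\in C_c^\infty(-1/4,1/4)$ equal $1$ near $0$. Define
$$A(x,\zeta)=\varsigma(|\zeta|)\operatorname{sgn}(\zeta)|\zeta|^\sigma b_{|\zeta|}(x)\in S^\sigma_{1,1/4},\qquad \omega=\chi_2(z)\int e^{i\zeta z}A(x,\zeta)\,d\zeta .$$
As $\int b>0$, the Fourier transform of $\int\omega\,dx$ has modulus comparable to $|\zeta|^\sigma$ at infinity. Since $\sigma>k$, we conclude that $\omega\notin H^{-k-1/2}$.

We next compute $R^*R\,\omega$ near $M$. It is an integral over $\zeta$, over the initial direction of a geodesic from $(x,z)$, and over the time $t$. The phase is $\zeta Z$, where $Z$ is the $z$-coordinate of the geodesic at time $t$.

If $Z=\partial_tZ=0$ at a point of $M$, the geodesic is tangent to $H$. We may choose the extension of $g$ so that $\{z=0\}$ is still flat and totally geodesic in $M_1$, and the geodesic then stays in $\{z=0\}$. Parametrise nearby directions by $v\in S^{n-1}$ and an elevation angle $\theta$. Then
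$$Z=z\,\mathsf c(t)+\theta\,\mathsf s(t)+O(z^2+\theta^2),$$
where $\mathsf c$ solves the equation in (4.4) with $\mathsf c(0)=1$. Integration by parts in $\zeta$, $t$ or $\theta$ shows that, modulo smooth functions, only neighbourhoods of the points with $z=\theta=0$ and $\mathsf s(t)=0$ contribute.

At such a point, the Hessian of $Z$ in $(\theta,t)$ has determinant $-\mathsf s'(t)^2$ and signature zero. For small $z$ the critical value is $z\,c(x,z,v)$ with $c$ smooth. By the Wronskian identity, $c(x,0,v)=\mathsf c(t)=1/\mathsf s'(t)$.

Apply stationary phase in $(\theta,t)$. In the class $S_{1,1/4}$ its remainder is lower by half an order. Then take $c\zeta$ as the new frequency variable, and remove the dependence of the amplitude on $z$ by Taylor expansion, which produces a remainder lower by $3/4$ of an order. Modulo a smooth function we get
$$R^*R\,\omega=\chi_2(z)\int e^{i\zeta z}\tilde A(x,\zeta)\,d\zeta,\qquad \tilde A\in S^{\sigma-1}_{1,1/4}, \tag{4.9}$$
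where, for $x\in H$,
$$\tilde A(x,\zeta)=\frac{2\pi}{|\zeta|}\int_{S^{n-1}}\sum_{\mathsf s(t)=0}\frac{A(x+tv,\mathsf s'(t)\zeta)}{|\mathsf s'(t)|}\,dv+O(|\zeta|^{\sigma-3/2}).$$

The only zeros that can contribute are $0$, $T(x,v)$ and $-T(x,-v)$. At the last two, $\mathsf s'<0$. Since $A$ is odd in $\zeta$, the main term for large $|\zeta|$ is
$$c_d\operatorname{sgn}(\zeta)|\zeta|^{\sigma-1}\Big(b_{|\zeta|}(x)-\frac2{|S^{n-1}|}\int D^{\sigma-1}\,b_{D|\zeta|}(x+Tv)\,dv\Big).$$
The identity $K_{\sigma-1}b=b$ and (4.8) now give
$$\|\tilde A(\cdot,\zeta)\|_{L^2(H)}\le C\langle\zeta\rangle^{\sigma-1-1/16}.$$

Multiply $\tilde A$ by a cut-off in $x$ which equals $1$ near $H$, is supported within distance $c_0\langle\zeta\rangle^{-1/4}$ of $H$ for a small $c_0$, and has gradient $O(\langle\zeta\rangle^{1/4})$. Call the result $A^\flat$. The part outside $H$ has $L^2$ norm $O(\langle\zeta\rangle^{\sigma-1-1/8})$, and $\|A^\flat(\cdot,\zeta)\|_{H^{1/2}}=O(\langle\zeta\rangle^{\sigma-1+1/8})$.

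Let $\|\cdot\|_{t,\zeta}$ be the norm on $\mathbb R^n$ with Fourier weight $(1+|\xi|^2+\zeta^2)^{t/2}$. The preceding bounds give
$$\|A^\flat(\cdot,\zeta)\|_{1/2,\zeta}\le C\langle\zeta\rangle^{\sigma-1/2-1/16}. \tag{4.10}$$

Let $u\in\mathcal E$, and put $\hat u(x,\zeta)=\int e^{i\zeta z}\chi_2\,u\sqrt{\det g}\,dz$. In our coordinates $u$ is smooth in $z$ with values in $L^1(H)$. So $\hat u$ is supported in $H$ and decreases rapidly in $\zeta$. By Lemma 4.2,
$$\int\langle\zeta\rangle^{2k}\|\hat u(\cdot,\zeta)\|_{-1/2,\zeta}^2\,d\zeta\le C\|u\|_{\mathcal X^k}^2. \tag{4.11}$$

If $A$ is truncated to bounded frequencies, then $\omega\in C_c^\infty(M^{\rm int})$ and $\langle\omega,Nu\rangle=\langle R^*R\,\omega,u\rangle$. The representation (4.9) depends continuously on the symbol, and the truncations converge in $S^{\sigma+1}_{1,1/4}$. Passing to the limit gives
$$\langle\omega,Nu\rangle=\iint A^\flat\,\hat u\,dx\,d\zeta+O(\|u\|_{\mathcal X^0}).$$
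By (4.10), (4.11) and the Cauchy–Schwarz inequality, the integral is bounded by
$$C\|u\|_{\mathcal X^k}\Big(\int\langle\zeta\rangle^{2(\sigma-k)-1-1/8}\,d\zeta\Big)^{1/2}.$$
This is finite because $2(\sigma-k)=1/10<1/8$. We have proved (4.7).

**Step 5: conclusion.** By (4.6) and (4.7), the functional $\omega$ is bounded on $N(\mathcal E)$ for the norm of $H^{k+1/2}(M)$. By the Hahn–Banach theorem it agrees there with some $\omega'\in H_M^{-k-1/2}$. Then $\omega-\omega'$ is a non-zero continuous functional on $C^\infty(M)$ that annihilates $N(\mathcal E)$. Its real or imaginary part defines the required hyperplane. ∎

### 4.7. Proof of Theorem 2.6b

Suppose that $N_af=1$, where $a=-1$ and $f=(1-|x|^2)^{-1/2}h$ with $h$ smooth. After averaging over $O(2)$, we may assume that $h=h(r)$ is radial.

A chord at distance $p$ from the origin has half-length $l=\sqrt{1-p^2}$. On it, $I_af=e^{al}q(p)$, where
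$$q(p)=\int_{-1}^1\frac{h\big(\sqrt{1-l^2(1-t^2)}\big)\,e^{alt}}{\sqrt{1-t^2}}\,dt=\pi h(1)+O(l^2)\qquad(l\to0). \tag{4.12}$$
The chord with direction $v$ reaches $x$ at time $l+x\cdot v$. With $W=e^{2al}q$, the equation $N_af=1$ therefore reads
$$\int_0^{2\pi}e^{ar\cos\theta}\,W(r|\sin\theta|)\,d\theta=1,\qquad0<r<1 .$$

In the variables $r^2$ and $p^2$ this is a Volterra convolution equation for $W(p)/p$, with kernel $2t^{-1/2}\cosh(a\sqrt t)$. By Titchmarsh's convolution theorem it has at most one continuous solution $W$. The mean value property of the holomorphic function $e^{az}$ shows that $W(p)=\cos(ap)/2\pi$ is a solution. Hence
$$q=\frac{e^{2l}\cos p}{2\pi}=\frac{\cos1}{2\pi}\big(1+2l+O(l^2)\big),$$
which contradicts (4.12). ∎
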